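\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}

\def\k{\Bbbk}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\calB{\mathcal{B}}
\def\calH{\mathcal{H}}
\def\Db{\mathcal{D}^{b}}
\def\md{\operatorname{mod}}
\def\smd{\operatorname{\underline{mod}}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\supp{\operatorname{supp}}
\def\diam{\operatorname{diam}}
\def\rad{\operatorname{rad}}
\def\tp{\operatorname{top}}
\def\ts{\operatorname{ts}}

\begin{document}

\title[A converse to the density theorem]
{A converse to the density theorem for Galois coverings:
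self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to R/G$ be a connected Galois covering of a finite-dimensional
self-injective algebra, with a nontrivial torsion-free group $G$.
We prove that the push-down functor is dense if and only if $R$ is locally
support-finite, if and only if $R$ is the repetitive category of a quasitilted
algebra, and that $G$ is then infinite cyclic.
In particular, all modules over the trivial extension of an algebra $A$ are
gradable exactly when $A$ is piecewise hereditary, which answers a question of
Skowro\'nski.
The proof rests on a necessary condition for density that holds for coverings of
arbitrary finite-dimensional algebras.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $\k$ is an arbitrary field and $G$ is a torsion-free group.
We fix a connected locally bounded $\k$-category $R$ with a $G$-action that is
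free on objects and has finitely many orbits. Thus the orbit category $R/G$ can
be regarded as a finite-dimensional algebra.

Asashiba's 2-categorical Cohen-Montgomery duality \cite{As} identifies categories
with a $G$-action and $G$-graded categories. In this dictionary $R$-modules are
graded $R/G$-modules, and the push-down functor
$P_\bullet\colon\md R\to\md R/G$ forgets the grading.
So the covering accounts for the whole representation theory of $R/G$ precisely
when $P_\bullet$ is dense.
The basic sufficient condition extends a theorem of Gabriel \cite{Ga} and is due
to Dowbor, Lenzing and Skowro\'nski \cite{DS1,DLS}.

\begin{thm}\label{thm:DLS}
If $R$ is locally support-finite, then $P_\bullet$ is dense.
\end{thm}

Here $R$ is \emph{locally support-finite} if for each object $x$ the supports of
the indecomposable modules $X\in\md R$ with $X(x)\ne0$ have a finite union.
A main field of application is the theory of self-injective algebras. The
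repetitive category $\hat B$ of a quasitilted algebra $B$ is locally
support-finite, and this gives access to the modules over the
\emph{self-injective algebras of quasitilted type} $\hat B/G$ (see \cite{SY}).
Two questions arise.
\begin{enumerate}
\item[(i)] Is local support-finiteness also necessary for density?
\item[(ii)] For which algebras $A$ is every module over the trivial extension
$T(A)=A\ltimes DA$ gradable, where $A$ has degree $0$ and $DA$ has degree $1$?
\end{enumerate}
Question (ii) was posed by Skowro\'nski; we quote it from
\cite[Question 1.3]{AO}. It concerns the covering $\hat A\to T(A)$, and the case
where $\hat A$ is tame was treated by Assem and Skowro\'nski \cite{AS}.
Related density problems for cluster categories and periodic complexes are studied
in \cite{AO,St}. Both questions lead to the following problem.
\begin{enumerate}
\item[(iii)] Determine all coverings of self-injective algebras, for all
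torsion-free groups, whose push-down functor is dense.
\end{enumerate}
We solve (iii), with no assumption on the field, the representation type, or the
positivity of the grading.

\begin{thm}\label{thm:main}
Assume that $R$ is self-injective and $G\ne1$. Then the following are equivalent.
\begin{enumerate}
\item The push-down functor $P_\bullet\colon\md R\to\md R/G$ is dense;
\item $R$ is locally support-finite;
\item $R\cong\hat B$ for a finite-dimensional quasitilted algebra $B$; and
\item $R\cong\hat B$ for a finite-dimensional piecewise hereditary algebra $B$.
\end{enumerate}
If these hold, then $G$ is infinite cyclic.
\end{thm}

The implications $(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$ are known, and
the new assertion is $(1)\Rightarrow(3)$. It says that density of the push-down
functor characterizes the self-injective algebras of quasitilted type.
It also answers (ii), whether or not the global dimension is assumed finite.

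\begin{cor}\label{cor:triv}
Let $A$ be a finite-dimensional algebra. Every finite-dimensional $T(A)$-module
is gradable if and only if $A$ is piecewise hereditary.
\end{cor}

The proof uses the following result, in which $R$ need not be self-injective.
We write $\diam X$ for the diameter of the support of $X$
(Definition \ref{dfn:diam}).

\begin{thm}\label{thm:growth}
Suppose that there are a constant $C$ and indecomposable modules $Y_t\in\md R$
with $\diam Y_t\to\infty$ and $\dim Y_t\le C\diam Y_t$.
Then $P_\bullet$ is not dense.
\end{thm}

We do not settle (i) for arbitrary $R$. Theorem \ref{thm:growth} shows that in a
counterexample the dimensions of indecomposable modules would have to grow faster
than linearly in their diameters.

The argument has three steps:
\begin{itemize}
\item we cut a piece out of a long module of least dimension and join its
translates into a periodic module, which proves Theorem \ref{thm:growth};
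\item we shorten paths in the stable category while controlling dimensions, and
conclude that density forces this category to be hereditary
(Proposition \ref{prp:degree}); and
\item we recover $B$ from the positions of the simple modules in this hereditary
category (Propositions \ref{prp:rep} and \ref{prp:finite}).
\end{itemize}
That periodic modules obstruct density is an idea of Dowbor and Skowro\'nski
\cite{DS2}. The point of the first step is to produce one when the two ends of
the piece are not isomorphic. The idea of shortening paths at the cost of a shift
is due to Happel and Zacharia \cite{HZ}, who used it to show that algebras of
finite strong global dimension are piecewise hereditary. The description of
hereditary triangulated categories by paths is due to Chen and Ringel \cite{CR}.

Section 2 collects the facts that we quote.
Sections 3 and 4 prove Theorem \ref{thm:growth}.
Section 5 deals with paths in the stable category, and section 6 contains the
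proof of Theorem \ref{thm:main}.
In section 7 we prove Corollary \ref{cor:triv} and restate the main theorem for
graded algebras.

Modules are covariant functors to vector spaces, and $\md$ denotes the category
of modules of finite total dimension. We write $R_0$ for the set of objects of
$R$, $S_x$ for the simple module at $x$, and $D=\Hom_\k(-,\k)$.
For $g\in G$ we put ${}^gX=X\circ g^{-1}$.
Intervals are nonempty intervals of $\Z$.

\section{Coverings and repetitive categories}

This section fixes terminology and recalls known results.

\subsection{Supports}

That $R$ is \emph{locally bounded} means that distinct objects are not
isomorphic, that each $R(x,x)$ is local, and that $R(x,-)$ and $R(-,x)$ have
finite total dimension for all $x$.

\begin{dfn}\label{dfn:diam}
Objects $x,y$ are \emph{adjacent} if $R(x,y)\ne0$ or $R(y,x)\ne0$.
This makes $R_0$ a connected locally finite graph, in which we measure distances.
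The support $\supp X=\{x\mid X(x)\ne0\}$ of an indecomposable $X\in\md R$ spans a
connected full subgraph. We denote by $\diam X$ the diameter of this subgraph,
computed with walks that stay inside it.
\end{dfn}

We use the Harada-Sai lemma \cite[VI.1]{ARS}: a composite of $2^d-1$
non-isomorphisms between indecomposable modules of length at most $d$ is zero.

\subsection{The push-down functor}

We take the orbits as the objects of $R/G$. Let $P^\bullet$ be the restriction
along $R\to R/G$. The push-down $P_\bullet$ is its left adjoint, and agrees with
its right adjoint on $\md R$. We have
\begin{equation}\label{eq:pull}
P^\bullet P_\bullet X\cong\bigoplus_{g\in G}{}^gX
\end{equation}
(see \cite{Ga,DS2}). By the universality of the orbit category
\cite[Corollary 5.5]{As}, an $R$-module is of the form $P^\bullet Z$ as soon as
it carries the structure of a $G$-invariant functor.

Since our field is arbitrary, we recall the short proof of the density theorem.

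\begin{proof}[Proof of Theorem \ref{thm:DLS}]
Let $r$ bound the diameters of all indecomposable modules in $\md R$.
Let $0\ne Z\in\md R/G$, put $M=P^\bullet Z$, and choose $x$ with $M(x)\ne0$.
Restrict $M$ to the ball of radius $r+1$ around $x$, and take an indecomposable
summand $X$ of the restriction with $X(x)\ne0$. The left Kan extension of $X$ to
$R$ is indecomposable, so $X$ vanishes at distance $r+1$ from $x$. Hence $X$,
extended by zero, is a summand of $M$.

The adjunctions give maps $P_\bullet X\to Z\to P_\bullet X$. Their composite is
an element of $\End(P_\bullet X)=\bigoplus_g\Hom(X,{}^gX)$ whose component at $1$
is the identity. For $g\ne1$ we have ${}^gX\not\cong X$, because $g$ stabilizes no
nonempty finite set. By the Harada-Sai lemma the composite is invertible.
So $P_\bullet X$ is a summand of $Z$, and we finish by induction on $\dim Z$.
\end{proof}

\subsection{Repetitive categories}

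The \emph{repetitive category} $\hat B$ of a locally bounded category $B$ has
objects $(x,n)\in B_0\times\Z$ and morphism spaces
$$
\hat B((x,n),(y,n))=B(x,y),\qquad \hat B((x,n),(y,n+1))=DB(y,x),
$$
all others being zero. Composition comes from the bimodule structure of $DB$.
An algebra $B$ is \emph{piecewise hereditary} if $\Db(\md B)$ is triangle
equivalent to $\Db(\calH)$ for a hereditary abelian category $\calH$.

\begin{thm}\label{thm:known}
Let $B$ be a basic finite-dimensional algebra.
\begin{enumerate}
\item \textup{(\cite[II.4]{Ha})} The inclusion $\md B\to\md\hat B$ extends to a
fully faithful triangle functor $\Db(\md B)\to\smd\hat B$. It is an equivalence
if $B$ has finite global dimension.
\item \textup{(\cite[II.2]{HRS})} $B$ is quasitilted if and only if it has global
dimension at most $2$ and each indecomposable module has projective or injective
dimension at most $1$. Such an algebra is piecewise hereditary.
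\item \textup{(\cite[Theorems 2.3 and 3.3]{CR})} Suppose that $\calH$ is a full
additive subcategory of $\Db(\md B)$ such that $\Hom(\calH,\calH[n])=0$ for $n<0$
and every object is a finite direct sum of shifts of objects of $\calH$.
Then $B$ is piecewise hereditary.
\end{enumerate}
\end{thm}

\section{Height functions}

In sections 3 and 4, $R$ is not assumed to be self-injective.
All modules in this section have finite total dimension.

\subsection{Spanning modules}

\begin{dfn}
A \emph{height function} is a map $p\colon\Sigma\to\Z$ on a subset
$\Sigma\subseteq R_0$ such that $|p(x)-p(y)|\le1$ for adjacent $x,y\in\Sigma$.
Form the quotient of $R$ by the ideal generated by the identities of the objects
outside $\Sigma$. For an interval $I$, let $R_I$ be its full subcategory on
$p^{-1}(I)$. Restriction to $R_I$ is written $X|_I$.

An $R_{[a,b]}$-module is \emph{spanning} if it is indecomposable and is nonzero
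both at some object of height $a$ and at some object of height $b$.
\end{dfn}

\begin{lem}\label{lem:span}
If $X$ is a spanning $R_I$-module and $J=[a,b]\subseteq I$, then $X|_J$ has a
spanning summand.
\end{lem}

\begin{proof}
Otherwise $X|_J=X'\oplus X''$, where $X'$ vanishes at height $b$ and $X''$
vanishes at height $a$. Add to $X'$ the part of $X$ below $a$, and to $X''$ the
part above $b$. Since morphisms change the height by at most one, this decomposes
$X$ into a summand vanishing at all heights $\ge b$ and a summand vanishing at
all heights $\le a$. Neither of them can be $X$.
\end{proof}

\subsection{Joints}

Let $J=[a,b]$, $J^-=[a-2,b]$ and $J^+=[a,b+2]$, and let $N$ be an indecomposable
$R_J$-module. Let $j_!N$ and $j_*N$ be its left and right Kan extensions to
$R_{J^-}$, and let $\bar N$ be the image of the canonical map $j_!N\to j_*N$.
All three restrict to $N$, and they are supported in
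$$
\Delta(N)=\supp N\cup\{y\in\Sigma\mid p(y)=a-1,\ y\text{ is adjacent to }\supp N\}.
$$
Recall that $j_!N$ has no nonzero quotient vanishing on $R_J$, and $j_*N$ has no
such submodule. The module $\bar N$ is the unique extension of $N$ with neither,
and restriction gives $\Hom(\bar N,\bar N')\cong\Hom(N,N')$.

\begin{dfn}
A \emph{lower joint} of $N$ is a nonzero element of $\Ext^1(S_y,\bar N)$ or of
$\Ext^1(\bar N,S_y)$, where $y\in\Delta(N)\setminus\supp N$ and extensions are
taken over $R_{J^-}$. Its \emph{type} consists of $y$ and the choice of one of
the two groups. Lower joints of $N$ and $N'$ of the same type are
\emph{comparable} if a homomorphism between $\bar N$ and $\bar N'$, in either
direction, carries one to the other.
\emph{Upper joints} are defined in the same way with $J^+$ in place of $J^-$.
\end{dfn}

Replacing $p$ by $-p$ gives the upper versions of the next three lemmas.

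\begin{lem}\label{lem:joint}
Let $Y$ be an $R_{J^-}$-module with a spanning summand. Suppose that
$Y|_J=N\oplus E$, where $N$ is spanning and $E$ has no spanning summand.
Then $N$ has a lower joint.
\end{lem}

\begin{proof}
A simple quotient of the kernel of $j_!N\to\bar N$ gives a lower joint, and so
does a simple submodule of $j_*N/\bar N$. So if there is no lower joint, then
$j_!N\to j_*N$ is invertible. This map factors through $Y$, whence
$Y\cong\bar N\oplus Y'$ with $Y'|_J\cong E$. By Lemma \ref{lem:span}, $Y'$ has no
spanning summand. As $\bar N$ vanishes at height $a-2$, neither has $Y$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:turn}
Let $N\not\cong N'$ be indecomposable $R_J$-modules with incomparable lower
joints $\xi,\xi'$ of the same type. Then there is an indecomposable
$R_{J^-}$-module $U$ that vanishes at height $a-2$ and satisfies
$U|_J=N\oplus N'$.
\end{lem}

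\begin{proof}
By duality we may assume that $(\xi,\xi')$ defines an extension
$$
0\to V\to U\to S_y\to0,\qquad V=\bar N\oplus\bar N'.
$$
Suppose that $U=U_1\oplus U_2$ with both summands nonzero. Since $V$ is the
submodule generated by $U|_J$, it decomposes accordingly. As $U/V$ is simple, we
may assume $U_2\subseteq V$. Then $U_2$ has a summand isomorphic to $\bar N$ or
$\bar N'$, say to $\bar N$. The projection onto it restricts to a split
epimorphism $(u,u')\colon V\to\bar N$, and $u_*\xi+u'_*\xi'=0$ because this map
extends to $U$. Since $\bar N\not\cong\bar N'$, the map $u$ is invertible.
So $\xi$ and $\xi'$ are comparable, a contradiction.
\end{proof}

\begin{dfn}
Let $g\in G$ and $m\in\Z$. The pair $(g,m)$ \emph{fits} $N$ if the following
holds for every $x$ in or adjacent to $\supp N$: we have $x\in\Sigma$ if and only
if $gx\in\Sigma$, and in that case $p(gx)=p(x)+m$.
\end{dfn}

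\begin{lem}\label{lem:fit}
If $(g,m)$ fits $N$, then ${}^gN$ is an $R_{J+m}$-module, and $g$ identifies the
$R_{J^-}$-modules supported in $\Delta(N)$ with the $R_{J^-+m}$-modules supported
in $\Delta({}^gN)$. In particular $g$ preserves lower joints and their
comparability.
\end{lem}

\begin{proof}
An $R_I$-module supported in a set $\Delta\subseteq p^{-1}(I)$ is the same as a
module over the full subcategory $\Delta$ of $R$ that kills all morphisms
factoring through an object $z\notin\Delta$, with the exception of the objects
$z\in\Sigma\setminus p^{-1}(I)$. Only objects $z$ adjacent to $\Delta$ matter.
For $(I,\Delta)=(J,\supp N)$ and for $(I,\Delta)=(J^-,\Delta(N))$, the exceptional
ones among them are adjacent to $\supp N$. Hence $g$ matches the conditions.
\end{proof}

\subsection{A module with two matching ends}

\begin{prp}\label{prp:ends}
Under the hypothesis of Theorem \ref{thm:growth} there are a height function,
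integers $w\ge2$ and $m\ge2w$, an element $1\ne g\in G$, and a spanning
$R_{[1,m+w]}$-module $K$ with the following properties, where $J=[1,w]$ and
$J'=J+m$.
\begin{enumerate}
\item $K|_J=N\oplus E$ and $K|_{J'}=N'\oplus E'$, where $N,N'$ are spanning,
$E$ vanishes at height $1$, and $E'$ vanishes at height $m+w$.
\item $(g,m)$ fits $N$, and $\supp N'=g\supp N$.
\item One of the following holds.
\begin{enumerate}
\item $N'\cong{}^gN$.
\item There is a spanning $R_{J'}$-module $N''$ with $\supp N''=\supp N'$ such
that $N'$, $N''$, ${}^gN$ are pairwise non-isomorphic, and there are
indecomposable $R_{(J')^{\pm}}$-modules $U^\pm$ with
$$
U^+|_{J'}=N'\oplus N'',\qquad U^-|_{J'}=N''\oplus{}^gN .
$$
Moreover $U^+$ vanishes at height $m+w+2$, and $U^-$ at height $m-1$.
\end{enumerate}
\end{enumerate}
\end{prp}

\begin{proof}
Let $s(\ell)$ be the least dimension of a spanning $R_I$-module, taken over all
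height functions and all intervals $I$ with $\ell$ elements.
Lemma \ref{lem:span} gives $s(\ell+\ell')\ge s(\ell)+s(\ell')$.
On $\Sigma=\supp Y_t$ the distance within $\Sigma$ from a suitable object is a
height function showing that $s(\diam Y_t+1)\le C\diam Y_t$.
These two facts imply $s(\ell)\le C\ell$ for all $\ell$. Hence
$\theta=\sup_\ell s(\ell)/\ell$ is finite and positive. Choose $w$ with
$s(w)\ge\frac34\theta w$. Doubling $w$ if necessary, we have $w\ge2$.

Let $n$ be large, and let $Y$ be a spanning $R_{[1,nw]}$-module of dimension
$s(nw)\le\theta nw$. Divide $[1,nw]$ into $n$ intervals with $w$ elements, and
call such an interval $I$ \emph{thin} if $\dim Y|_I<2s(w)$. The other intervals
contribute at least $\frac32\theta w$ each to $\dim Y$, so at least $n/3$
intervals are thin. For a thin $I$, Lemma \ref{lem:span} and the definition of
$s(w)$ show that $Y|_I$ has exactly one spanning summand $N_I$, counted with
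multiplicity.

The support of $N_I$ is connected and has fewer than $2s(w)$ elements. So up to
the action of $G$ there are finitely many possibilities, independently of $n$,
for this support together with the domain and the values of $p-\min I$ on the
objects in or adjacent to it. By taking $n$ large we therefore find arbitrarily
many thin intervals $I_1<I_2<\cdots$ with the following properties. None is the
first or the last interval, and no two are consecutive. Writing $I_i=I_1+m_i$,
there are $g_i\in G$ such that $(g_i,m_i)$ fits $N_{I_1}$ and
$\supp N_{I_i}=g_i\supp N_{I_1}$. By Lemma \ref{lem:fit} we can transport all the
$N_{I_i}$ to any one of these intervals. Call the resulting modules $N_i$.

If $N_i\cong N_j$ for some $i<j$, fix such a pair.
Otherwise choose a lower and an upper joint of each $N_i$ by
Lemma \ref{lem:joint}. Passing to a subfamily, we may assume that all the lower
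joints have the same type, and likewise the upper ones. A family with pairwise
comparable lower joints can be arranged into a chain of non-isomorphisms with
nonzero composite. Its size is thus bounded in terms of $s(w)$ by the Harada-Sai
lemma, and the same holds for upper joints. By Ramsey's theorem there are $i<j<l$
for which the lower joints are pairwise incomparable, and so are the upper
joints.

In both cases put $J=I_i$, $J'=I_j$, $m=m_j-m_i$ and $g=g_jg_i^{-1}$, and add a
constant to $p$ so that $J=[1,w]$. We have $g\ne1$ because $g$ moves an object to
one of a different height. Let $K$ be a spanning summand of $Y|_{[1,m+w]}$.
Then $K|_J$ and $K|_{J'}$ have exactly one spanning summand each, namely
$N\cong N_{J}$ and $N'\cong N_{J'}$. A summand of $K|_J$ vanishing at height $w$
would be a summand of $K$. Hence all other indecomposable summands of $K|_J$
vanish at height $1$, and similarly at the other end. This proves (1) and (2).
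In the first case (3a) holds. In the second case let $N''$ be $N_l$, transported
to $J'$. Then Lemma \ref{lem:turn} and its upper version give (3b).
\end{proof}

\section{Periodic modules}

We now join the translates of $K$. Their supports may overlap in an uncontrolled
way, so we attach heights to vectors instead of objects.

\subsection{Layered systems}

\begin{dfn}
Let $I$ be an interval, possibly infinite. An \emph{$I$-system} $L$ consists of
vector spaces $L_n(x)$ for $n\in I$, $x\in R_0$, and linear maps
$L_{n'n}(f)\colon L_n(x)\to L_{n'}(y)$ depending linearly on $f\in R(x,y)$.
We require that $L_{n'n}(f)=0$ for $|n-n'|>1$, that $(L_{n'n}(1_x))_{n',n}$ is
the identity matrix, and that
\begin{equation}\label{eq:sys}
L_{n'n}(f'f)=\sum_{t\in I}L_{n't}(f')L_{tn}(f)
\end{equation}
for all composable $f,f'$, except possibly when $n=n'$ is an endpoint of $I$.
We call $L_n$ the $n$-th \emph{layer}.
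\end{dfn}

Systems can be added and restricted to subintervals. A system whose layer at an
endpoint is zero can be extended by zero beyond that endpoint.
A $\Z$-system defines an $R$-module $x\mapsto\bigoplus_nL_n(x)$.

\begin{lem}\label{lem:sys}
\begin{enumerate}
\item An $R_I$-module $X$ becomes an $I$-system if $X(x)$ is placed in layer
$p(x)$.
\item Let $\Z$ be covered by finite intervals $I_t$ $(t\in\Z)$, arranged from
left to right, such that consecutive ones share at least two integers and the
others are disjoint. Then $I_t$-systems with identifications on the overlaps glue
to a $\Z$-system.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f\colon x\to y$ and $f'\colon y\to z$ be nonzero with $p(x)=n$ and
$p(z)=n'$ in $I$. If $y\notin\Sigma$, both sides of \eqref{eq:sys} vanish. If
$p(y)\in I$, the equation expresses that $X$ is a functor. In the remaining case
$n=n'$ is an endpoint of $I$.

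(2) A nontrivial equation \eqref{eq:sys} involves at most three consecutive
layers, which are $n-1,n,n+1$ if $n=n'$. Any three consecutive integers lie in
one $I_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}

Take the data of Proposition \ref{prp:ends}, and put $I=[1,m+w]$.
Let $\sigma$ be the operation on systems that translates by $g$ and raises all
layers by $m$.

\subsubsection*{Construction of a module $M$}
Define an $I$-system
$$
L=K\oplus\sigma E\oplus\sigma^{-1}E'\oplus U^-\oplus\sigma^{-1}U^+ ,
$$
where the last two summands are omitted in case (3a). Here we extend by zero,
which the vanishing conditions of Proposition \ref{prp:ends} allow.
As $(g,m)$ fits $N$, the system of ${}^gN$ is $\sigma N$. Since $m\ge2w$, we have
in case (3b)
$$
L|_{J'}=N'\oplus E'\oplus\sigma E\oplus N''\oplus\sigma N=\sigma(L|_J).
$$
In case (3a) we identify $N'$ with $\sigma N$ and again have
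$L|_{J'}=\sigma(L|_J)$. By Lemma \ref{lem:sys} the systems $\sigma^tL$ glue to a
$\Z$-system $M$ with $\sigma M\cong M$. We regard $M$ as an $R$-module.

\subsubsection*{Endomorphisms of $M$}
Call the $\sigma$-translates of $K,U^+,U^-$ the \emph{pieces} of $M$, and those
of $N,N',N''$ its \emph{channels}. They form an infinite chain, in which each
channel lies in the two pieces next to it:
\begin{equation}\label{eq:chain}
\dots,\ K,\ N',\ U^+,\ N'',\ U^-,\ \sigma N,\ \sigma K,\ \dots
\end{equation}
In case (3a) the chain is $\dots,K,\sigma N,\sigma K,\dots$.
Each piece comes with a translate of $p$. By Proposition \ref{prp:ends}(2), the
height functions of two neighbouring pieces agree on all objects in or adjacent
to the support of their common channel.

A piece $X$ is a direct summand of the restriction of the system $M$ to a
translate $I_X$ of $I$. This gives linear inclusions $\iota\colon X(x)\to M(x)$
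and projections $\pi\colon M(x)\to X(x)$. We claim that
\begin{equation}\label{eq:compress}
M(f)\iota=\iota X(f),\qquad \pi M(f)=X(f)\pi
\qquad(f\colon x\to y,\ \ x,y\in\supp X).
\end{equation}
The first equality can fail only if $M(f)$ has a nonzero component from $X(x)$ to
a layer $n'\notin I_X$. In that case $X(x)$ lies in an end layer of $I_X$, so it
is a sum of values of channels. On such a channel the component in question takes
values in $X'_{n'}(y)$, where $X'$ is the other piece containing the channel.
If it is nonzero, then $y$ is adjacent to $x$ and has height $n'$ for $X'$, hence
also for $X$. This contradicts $y\in\supp X$. The second equality is proved in
the same way.

Let $\phi\in\End_R(M)$. By \eqref{eq:compress}, $\phi_X=\pi\phi\iota$ is an
endomorphism of the indecomposable module $X$. Let $N_0$ be a channel in $X$.
It occurs with multiplicity one in the restriction of $X$ to the corresponding
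translate of $J$. Therefore taking the component on $N_0$ defines a ring
homomorphism
$$
\End(X)\to\End(N_0)/\rad\End(N_0).
$$
As $\phi_X$ is invertible or nilpotent, it is invertible if and only if its
component on $N_0$ is. That component is the same for both pieces containing
$N_0$. Moving along \eqref{eq:chain}, we obtain:
\begin{equation}\label{eq:all}
\text{if $\phi_K$ is invertible, then so is $\phi_{\sigma^tK}$ for all $t\in\Z$.}
\end{equation}

\subsubsection*{Failure of density}
The element $g$ has infinite order, so the isomorphism $\sigma M\cong M$ and its
powers make $M$ a $\langle g\rangle$-invariant functor. Hence
$\tilde M=\bigoplus_{h\in G/\langle g\rangle}{}^hM$ is $G$-invariant, and
$$
\dim\tilde M(x)=\sum_{y\in Gx}\sum_{n=1}^m\dim M_n(y)<\infty .
$$
Thus $\tilde M\cong P^\bullet Z$ with $Z\in\md R/G$.
Suppose that $Z$ is a push-down. By \eqref{eq:pull}, $\tilde M$ is a direct sum
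of modules in $\md R$. Finitely many of these summands together contain all
vectors of $K$. Projecting onto their sum and then onto $M$, we get
$\phi\in\End_R(M)$ with $\phi_K=1$ that vanishes at all but finitely many
objects. Since $G$ acts freely, $\phi_{\sigma^tK}=0$ for large $t$. This
contradicts \eqref{eq:all}, and so $P_\bullet$ is not dense. \qed

\section{Paths in the stable category}

In sections 5 and 6, $R$ is self-injective and $G\ne1$. Then $R_0$ is infinite,
and no simple module is projective. Let $\T=\smd R$ be the stable category, with
shift $[1]=\Omega^{-1}$. We represent its objects by modules without projective
summands.

\begin{ntn}
For $X\in\T$ put $\|X\|=\dim\tp X$ and $\ts X=\supp(\tp X)$.
Let $c$ be the largest dimension of an indecomposable projective module.
\end{ntn}

Both $\dim X$ and $\|X[-1]\|$ are at most $c\|X\|$, and $\supp X$ and
$\supp X[-1]$ lie within distance $1$ of $\ts X$.
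We have $\T(X,S_x)=\Hom_R(X,S_x)$, so that $\|X\|=\sum_x\dim\T(X,S_x)$.
Hence for a triangle $X\to Y\to Z\to X[1]$,
\begin{equation}\label{eq:subadd}
\|Y\|\le\|X\|+\|Z\|,\qquad \ts Y\subseteq\ts X\cup\ts Z .
\end{equation}

\subsection{Degree functions}

\begin{dfn}
A \emph{path} of length $n$ is a sequence $X_0,\dots,X_n$ of indecomposable
objects with $\T(X_{i-1},X_i)\ne0$ for all $i$.
A \emph{degree function} assigns an integer to each isomorphism class of
indecomposable objects in such a way that $\deg X[1]=\deg X+1$, and
$\T(X,Y)\ne0$ implies $\deg Y-\deg X\in\{0,1\}$.
\end{dfn}

The next two lemmas are essentially contained in \cite{CR}.
We include proofs in the form we need.

\begin{lem}\label{lem:middle}
Let $X\to Y\to Z\xrightarrow{v}X[1]$ be a triangle with $X,Z$ indecomposable and
$v\ne0$. Then $X,Y_0,Z$ is a path for every indecomposable summand $Y_0$ of $Y$.
\end{lem}

\begin{proof}
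If $X\to Y_0$ is zero, then the projection $Y\to Y_0$ factors through $Z$.
So $Y_0\to Z$ is a split monomorphism, hence invertible, and $v=0$.
The other half is dual.
\end{proof}

We call $\T$ \emph{degenerate} if all indecomposable objects are shifts of a
single one, and all nonzero morphisms between them are invertible. As $R_0$ is
infinite, these shifts are then pairwise non-isomorphic, so $\T$ has a degree
function.

\begin{lem}\label{lem:paths}
Assume that $\T$ is not degenerate, and let $X,Y$ be indecomposable.
\begin{enumerate}
\item There is a path from $X$ to $Y[j]$ for all large $j$.
\item If there is no path from $X$ to $Y$, then $\T$ has a degree function.
\end{enumerate}
\end{lem}

\begin{proof}
Every indecomposable object has a nonzero morphism to a simple module, and the
simple modules are connected by extensions. So any two indecomposable objects are
joined by a sequence of shifts and of nonzero morphisms in either direction.
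Since $\T$ is not degenerate, each indecomposable object is therefore the source
or the target of a nonzero non-invertible morphism $Z\to Z'$ between
indecomposable objects. Applying Lemma \ref{lem:middle} to the cone of such a
morphism gives a path from $Z'$ to $Z[1]$. It follows that there is a path from
$Z$ to $Z[1]$ for every indecomposable $Z$, and a path from $Z'$ to $Z[1]$
whenever $\T(Z,Z')\ne0$. This implies (1).

For (2), let $\deg Z$ be the largest $n$ such that there is a path from $X[n]$ to
$Z$. Such integers $n$ exist by (1). They are bounded above, because a path from
$Z$ to $Y[j]$ forces $n<j$. If $\T(Z,Z')\ne0$, the paths from $Z$ to $Z'$ and
from $Z'$ to $Z[1]$ give $\deg Z\le\deg Z'\le\deg Z+1$.
\end{proof}

\subsection{Shortening of paths}

The following is a quantitative form of the shortening of paths in \cite{HZ}.

\begin{lem}\label{lem:short}
Let $X,Y_1,Y_2,Z$ be a path. Then there is a path $X,Y,Z[-e]$ with $e\in\{0,1\}$
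such that $\|Y\|\le\|Y_1\|+c\|Y_2\|$ and $\ts Y\setminus\ts Y_1$ lies within
distance $c\|Y_2\|$ of $\supp Z$.
\end{lem}

\begin{proof}
We use induction on $\|Y_1\|+\|Y_2\|$. The support of $Y_2$ is connected and
meets that of $Z$. So $\ts Y_2$ and $\ts Y_2[-1]$ lie within distance
$\dim Y_2\le c\|Y_2\|$ of $\supp Z$.

Complete a nonzero morphism $f\colon Y_1\to Y_2$ to a triangle
$N\xrightarrow{u}Y_1\xrightarrow{f}Y_2\to N[1]$.
If an indecomposable summand $Y$ of $N$ satisfies $\T(X,Y)\ne0\ne\T(Y,Z[-1])$,
we are done by \eqref{eq:subadd}. Otherwise
$$
N=N'\oplus N'',\qquad \T(N'[1],Z)=0,\qquad \T(X,N'')=0 .
$$
Write $u=(u',u'')$, and let $W'$ and $W$ be the cones of $u'$ and $u''$.
Then $W'\ne0$, since $f\ne0$. Apply the octahedral axiom to $N''\to N\to Y_1$ and
to the factorization $N\xrightarrow{u'\oplus u''}Y_1\oplus Y_1\to Y_1$ of $u$.
Together with the definition of $W$ this yields triangles
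\begin{gather*}
N''\to Y_1\to W\to N''[1],\qquad N'\to W\to Y_2\to N'[1],\\
Y_1\to W\oplus W'\to Y_2\xrightarrow{v}Y_1[1].
\end{gather*}
The first two show that $\T(X,W)\ne0\ne\T(W,Z)$.
Decompose $W$ into indecomposable objects, and choose summands $W_1,W_2$ with
$\T(X,W_1)\ne0\ne\T(W_2,Z)$. If they are the same summand, we take it as $Y$,
with $e=0$, and use the third triangle.

Otherwise $W\oplus W'$ has at least three indecomposable summands, so $v\ne0$.
By Lemma \ref{lem:middle} both $X,W_1,Y_2,Z$ and $X,Y_1,W_2,Z$ are paths.
Moreover $\|W_1\|+\|W_2\|<\|Y_1\|+\|Y_2\|$, because $W'\ne0$.
If $\|W_1\|<\|Y_1\|$, we apply the induction hypothesis to the first path, noting
that $\ts W_1\subseteq\ts Y_1\cup\ts Y_2$. If not, then $\|W_2\|<\|Y_2\|$ and we
apply it to the second.
\end{proof}

\begin{cor}\label{cor:append}
Let $\gamma=(Z_0,\dots,Z_n)$ be a path. There is a constant $C_\gamma$, depending
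only on the $G$-orbit of $\gamma$, with the following property.
For every path $X,Y,Z_0$ there is a path $X,Y',Z_n[-e]$ with $0\le e\le n$ such
that $\|Y'\|\le\|Y\|+C_\gamma$ and $\ts Y'\setminus\ts Y$ lies within distance
$C_\gamma$ of $\supp Z_0$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:short} $n$ times, each time shifting the rest of $\gamma$ by
the amount that the lemma prescribes. The objects in the roles of $Y_2$ and $Z$
are among the $Z_i[-e]$ with $0\le i,e\le n$.
\end{proof}

\subsection{Density implies heredity}

\begin{prp}\label{prp:degree}
If $P_\bullet$ is dense, then $\T$ has a degree function.
\end{prp}

\begin{proof}
Suppose not. By Lemma \ref{lem:paths} there is a path from any indecomposable
object to any other. Fix a simple module $X=S_x$. There are finitely many orbits
of simple modules, so for some $n_0$ each simple module has a path of length at
most $n_0$ to a translate of $X$. Put $j=n_0+2$. The object $X[-j]$ has a nonzero
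morphism to a simple module. Hence for some $h\in G$ there is a path $\gamma_+$
from $X$ to ${}^hX[j]$ of length less than $j$.
Let $g=h$ if $h\ne1$, and let $g$ be any nontrivial element of $G$ otherwise.
Choose a path $\gamma_-$ from $X$ to ${}^gX[-1]$, say of length $n$.

We construct paths
$$
X,\quad Y_t,\quad {}^{g^{m_t}}X[j_t]\qquad(t\ge0),
$$
starting from $Y_0=X$ and $m_0=j_0=0$. To pass from $t$ to $t+1$, apply
Corollary \ref{cor:append} to ${}^{g^{m_t}}\gamma_-[j_t]$ if $j_t\ge0$, and to
${}^{g^{m_t}}\gamma_+[j_t]$ if $j_t<0$.
In the first case $m_t$ increases by $1$, and $j_t$ decreases by at least $1$ and
at most $n+1$. In the second case $m_t$ increases by $0$ or $1$, and $j_t$
increases by at least $1$ and at most $j$. Thus $-n-1\le j_t<j$, and the second
case occurs at most $n+1$ times in a row. So $m_t\ge t/(n+2)-1$.

Since $j_t$ is bounded, only finitely many $G$-orbits of paths are used.
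Hence $\dim Y_t$ is bounded by a linear function of $t$. For the same reason
there is an $r$, independent of $t$, such that $\supp Y_t$ lies within distance
$r$ of $\{g^mx\mid m\in\Z\}$ and contains an object $y_t$ within distance $r$ of
$g^{m_t}x$. It also contains $x$.

As $g$ has infinite order and acts freely, there is a $q\ge1$ such that $x$ and
$g^mx$ have distance greater than $2r+1$ whenever $|m|>q$. Label each object of
$\supp Y_t$ by an integer $m$ such that it lies within distance $r$ of $g^mx$.
Labels of adjacent objects differ by at most $q$. So a walk from $x$ to $y_t$
inside $\supp Y_t$ has length at least $m_t/q-2$, and $\diam Y_t$ grows at least
linearly in $t$. By Theorem \ref{thm:growth}, $P_\bullet$ is not dense.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\nu$ be the Nakayama automorphism of $R$. Thus $R(y,\nu x)\cong DR(x,y)$
naturally in $x$ and $y$, and the socle of $R(x,-)$ is $S_{\nu x}$. On objects,
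$\nu$ commutes with the action of $G$.

\subsection{The category $B$}

Assume that $\T$ has a degree function, and put $\delta(x)=\deg S_x$.

\begin{lem}\label{lem:delta}
If $R(x,y)\ne0$, then $\delta(y)\le\delta(x)$. Moreover
$\delta(x)-\delta(\nu x)\in\{1,2\}$ for all $x$.
\end{lem}

\begin{proof}
If $\Ext^1(S_x,S_y)=\T(S_x,S_y[1])$ is nonzero, then $\delta(y)\le\delta(x)$.
If $R(x,y)\ne0$, then a sequence of such extensions leads from $x$ to $y$.
For the second assertion, $S_{\nu x}[1]$ is the quotient of $R(x,-)$ by its
socle, and so it has a nonzero morphism to $S_x$ in $\T$.
\end{proof}

\begin{prp}\label{prp:rep}
Let $B$ be the full subcategory of $R$ on the objects $x$ with
$\delta(x)\le0<\delta(\nu^{-1}x)$. Then $R\cong\hat B$, and
$\delta(x)\in\{-1,0\}$ for $x\in B_0$.
\end{prp}

\begin{proof}
By Lemma \ref{lem:delta} the last assertion holds, and $B_0$ meets each
$\nu$-orbit exactly once. Define $n(x)\in\Z$ by $x\in\nu^{n(x)}B_0$.
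Then $n(x)\ge n$ if and only if $\delta(\nu^{-n}x)\le0$.
So Lemma \ref{lem:delta} shows that $R(x,y)\ne0$ implies $n(x)\le n(y)$.
It also implies $R(y,\nu x)\ne0$, whence $n(y)\le n(x)+1$.
For $x,y\in B_0$ we have
$$
R(\nu^nx,\nu^ny)\cong B(x,y),\qquad
R(\nu^nx,\nu^{n+1}y)\cong R(x,\nu y)\cong DB(y,x).
$$
These isomorphisms are natural in $x,y\in B$, and all other morphism spaces
vanish. Hence $(x,n)\mapsto\nu^nx$ extends to an isomorphism $\hat B\to R$.
\end{proof}

The projection $\hat B_0\to B_0$ preserves adjacency. Consequently $B$ is
connected, and distances in $B$ agree with distances in $R$.

\begin{prp}\label{prp:finite}
If $P_\bullet$ is dense, then $B$ has finitely many objects and is a quasitilted
algebra.
\end{prp}

\begin{proof}
Suppose that $B_0$ is infinite. Then $\delta$ is not injective, so $\T$ is not
degenerate. By Lemma \ref{lem:paths}(1) we can choose, for each ordered pair
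$x,y$ of adjacent objects, a path $\gamma_{x,y}$ from $S_x$ to a shift of $S_y$.
We do this in such a way that the chosen paths form finitely many $G$-orbits.

For any $t$ there is a walk $x_0,\dots,x_t$ in $B$ whose ends have distance $t$.
We construct paths $S_{x_0},Y_i,S_{x_i}[j_i]$, starting from $Y_0=S_{x_0}$ and
$j_0=0$, by applying Corollary \ref{cor:append} to $\gamma_{x_i,x_{i+1}}[j_i]$.
The degree function gives
$$
0\le\delta(x_i)+j_i-\delta(x_0)\le2 ,
$$
so $-1\le j_i\le3$. Thus the paths used lie in a finite set of $G$-orbits that
does not depend on $t$, and $\dim Y_t$ is bounded by a linear function of $t$.
The support of $Y_t$ contains $x_0$ and meets that of $S_{x_t}[j_t]$, which lies
within distance $3$ of $x_t$. So $\diam Y_t\ge t-3$, contrary to
Theorem \ref{thm:growth}. Hence $B_0$ is finite.

By Theorem \ref{thm:known}(1) we have $\Ext^i_B(X,Y)\cong\T(X,Y[i])$ for
$X,Y\in\md B$ and $i\ge0$. An indecomposable $B$-module has a simple submodule
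and a simple quotient, so its degree is $-1$ or $0$. If $X,Y$ are indecomposable
and $\Ext^i_B(X,Y)\ne0$, then $i\le1+\deg X-\deg Y$.
Therefore $B$ has global dimension at most $2$, the modules of degree $-1$ have
projective dimension at most $1$, and those of degree $0$ have injective
dimension at most $1$. By Theorem \ref{thm:known}(2), $B$ is quasitilted.
\end{proof}

\subsection{Remaining parts of the proof}

Propositions \ref{prp:degree}, \ref{prp:rep} and \ref{prp:finite} prove
$(1)\Rightarrow(3)$. The implication $(3)\Rightarrow(4)$ is contained in
Theorem \ref{thm:known}(2), and $(2)\Rightarrow(1)$ is Theorem \ref{thm:DLS}.

\subsubsection*{Verification of $(4)\Rightarrow(2)$}
The bounded derived category of a hereditary abelian category has an evident
degree function, and hence so does $\Db(\md B)$. In particular $B$ has finite
global dimension, and $\T$ has a degree function by Theorem \ref{thm:known}(1).
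There are finitely many $\nu$-orbits, so $\delta$ has finite fibres by
Lemma \ref{lem:delta}. Let $X$ be indecomposable and not projective, with
$X(x)\ne0$. Then $\ts X$ contains an object adjacent to $x$, and $\delta$ takes
only the values $\deg X$ and $\deg X+1$ on $\ts X$. So $\ts X$, and with it
$\supp X$, lies in a finite set that depends only on $x$. The same is clear for
projective $X$.

\subsubsection*{Verification that $G$ is cyclic}
Take $B$ and the function $n$ from Proposition \ref{prp:rep}.
For $g\in G$ the difference $n(gx)-n(x)$ depends only on the $\nu$-orbit of $x$,
and $g$ permutes the finitely many $\nu$-orbits. Hence
$$
\rho\colon G\to\Z,\qquad \rho(g)=\sum_{x\in B_0}n(gx)
$$
is a homomorphism. For adjacent $x,y$ the numbers $n(gx)$ and $n(gy)$ differ by
at most $1$. As $B$ is connected, $\rho(g)=0$ implies $|n(gx)|\le|B_0|$ for all
$x\in B_0$. Since $G$ acts freely, the kernel of $\rho$ is finite, and therefore
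trivial. So $G\cong\Z$, and Theorem \ref{thm:main} is proved. \qed

\section{Gradable modules}

We conclude by expressing the results in terms of gradings.

\subsection{Proof of Corollary \ref{cor:triv}}

We may assume that $A$ is basic and connected. The graded $T(A)$-modules are the
$\hat A$-modules, and forgetting the grading is the push-down functor of
$\hat A\to\hat A/\langle\nu\rangle=T(A)$.
If $A$ is piecewise hereditary, this functor is dense by Theorem \ref{thm:main}.
Conversely, if it is dense, then $\smd\hat A$ has a degree function by
Proposition \ref{prp:degree}. By Theorem \ref{thm:known}(1), so does
$\Db(\md A)$. The direct sums of indecomposable objects of degree $0$ form a
subcategory $\calH$ as in Theorem \ref{thm:known}(3). Hence $A$ is piecewise
hereditary. \qed

\subsection{Gradings by torsion-free groups}

Let $\calB$ be a connected self-injective locally bounded category with finitely
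many objects, equipped with a $G$-grading. Recall from \cite[\S6]{As} that the
smash product $\calB\#G$ has objects $x^{(a)}$ for $x\in\calB_0$, $a\in G$, and
morphism spaces $(\calB\#G)(x^{(a)},y^{(b)})=\calB^{b^{-1}a}(x,y)$. It carries a
free $G$-action, and the projection $\calB\#G\to\calB$ is a $G$-covering.

\begin{thm}
Every module in $\md\calB$ is gradable if and only if one of the following holds.
\begin{enumerate}
\item There is a map $r\colon\calB_0\to G$ with
$\calB(x,y)=\calB^{r_y^{-1}r_x}(x,y)$ for all $x,y$.
\item The connected components of $\calB\#G$ are isomorphic to $\hat B$ for a
finite-dimensional quasitilted algebra $B$.
\end{enumerate}
\end{thm}

In the terminology of \cite{As}, condition (1) says that the grading differs from
the trivial one only by a degree adjuster.

\begin{proof}
A homogeneous endomorphism in $\calB$ of degree different from $1$ is nilpotent,
because $G$ is torsion-free. Hence $\calB\#G$ is locally bounded. Its modules are
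the graded $\calB$-modules, and it is self-injective because $\calB$ is.
Let $R$ be a connected component, and let $H\le G$ be its stabilizer.
As $\calB$ is connected, $G$ permutes the components transitively and
$R/H\cong\calB$. So the gradable modules are exactly the push-downs of
$R$-modules.

If $H=1$, then $R$ contains exactly one object $x^{(r_x)}$ over each $x$. In this
case (1) holds and every module is gradable. If $H\ne1$, then $R$ is infinite, so
(1) fails. Theorem \ref{thm:main}, applied to $R$ and $H$, shows that in this
case all modules are gradable if and only if (2) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO}
C.~Amiot and S.~Oppermann,
\emph{The image of the derived category in the cluster category},
Int. Math. Res. Not. (2013), 733--760; arXiv:1010.1129.

\bibitem{As}
H.~Asashiba,
\emph{A generalization of Gabriel's Galois covering functors II: 2-categorical
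Cohen-Montgomery duality}, Appl. Categ. Structures \textbf{25} (2017), 155--186.

\bibitem{AS}
I.~Assem and A.~Skowro\'nski,
\emph{On tame repetitive algebras}, Fund. Math. \textbf{142} (1993), 59--84.

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal\o,
\emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{CR}
X.-W.~Chen and C.~M.~Ringel,
\emph{Hereditary triangulated categories},
J. Noncommut. Geom. \textbf{12} (2018), 1425--1444.

\bibitem{DLS}
P.~Dowbor, H.~Lenzing and A.~Skowro\'nski,
\emph{Galois coverings of algebras by locally support-finite categories},
Lecture Notes in Math. \textbf{1177}, Springer, 1986, 91--93.

\bibitem{DS1}
P.~Dowbor and A.~Skowro\'nski,
\emph{On Galois coverings of tame algebras},
Arch. Math. \textbf{44} (1985), 522--529.

\bibitem{DS2}
P.~Dowbor and A.~Skowro\'nski,
\emph{Galois coverings of representation-infinite algebras},
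Comment. Math. Helv. \textbf{62} (1987), 311--337.

\bibitem{Ga}
P.~Gabriel,
\emph{The universal cover of a representation-finite algebra},
Lecture Notes in Math. \textbf{903}, Springer, 1981, 68--105.

\bibitem{Ha}
D.~Happel,
\emph{Triangulated categories in the representation theory of finite dimensional
algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge University
Press, 1988.

\bibitem{HRS}
D.~Happel, I.~Reiten and S.~O.~Smal\o,
\emph{Tilting in abelian categories and quasitilted algebras},
Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{HZ}
D.~Happel and D.~Zacharia,
\emph{A homological characterization of piecewise hereditary algebras},
Math. Z. \textbf{260} (2008), 177--185.

\bibitem{SY}
A.~Skowro\'nski and K.~Yamagata,
\emph{Selfinjective algebras of quasitilted type},
in: Trends in representation theory of algebras and related topics,
European Mathematical Society, 2008, 639--708.

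\bibitem{St}
T.~Stai,
\emph{Differential modules over quadratic monomial algebras}, arXiv:1602.06795.

\end{thebibliography}

\end{document}
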